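\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\qedsymbol}{$\blacksquare$}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\m}{m}
\DeclareMathOperator{\T}{T}
\DeclareMathOperator{\Sint}{S}
\DeclareMathOperator{\TS}{TS}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\allowdisplaybreaks

\title{A short proof of Rogers' formulas for three-variable\\
Mahler measures, and of Condon's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rogers expressed ten families of three-variable Mahler measures through
integrals of inverse trigonometric functions, and reduced those
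integrals to trilogarithms. We give a short, self-contained proof of all
ten formulas and their closed forms. The Mahler measures are computed
from Jensen's formula for a linear polynomial. The hardest closed form
comes from an integration by parts, and it yields Condon's identity
without appeal to any tabulated value of a polylogarithm.
\end{abstract}

\section{Introduction}

This note concerns the integrals
\begin{align*}
\TS(v,w)&=\int_0^1\frac{\tan^{-1}(vx)\sin^{-1}(wx)}{x}\dd x,\\
\Sint(v,w)&=\int_0^1\frac{\sin^{-1}(vx)\sin^{-1}(wx)}{x}\dd x,\\
\T(v,w)&=\int_0^1\frac{\tan^{-1}(vx)\tan^{-1}(wx)}{x}\dd x,
\end{align*}
and their connection with the Mahler measure $\m(P)$, which is the mean
value of $\log|P|$ on the unit torus.

The oldest evaluation in three variables is Smyth's
$\m(1+x+y+z)=7\zeta(3)/(2\pi^2)$; see \cite{Bo}. A similar formula,
conjectured by Boyd and Rodriguez Villegas, was established by Condon
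\cite{Co}:
\begin{equation}\label{condon}
\m\bigl(1+x+(1-x)(y+z)\bigr)=\frac{28}{5\pi^2}\zeta(3).
\end{equation}
Rogers \cite{Ro} placed it in a family. He showed that for $v\ge0$
\[
\m\Bigl(1+x+\frac v2(1-x)(y+z)\Bigr)
=\frac2\pi\int_0^v\frac{\tan^{-1}(u)}{u}\dd u-\frac4{\pi^2}\TS(v,1),
\]
and he evaluated $\TS(v,1)$ in trilogarithms. His main result consists
of ten formulas of this kind, together with closed forms for the
integrals in them. Five involve $\TS(v,1)$ \cite[Theorem 3.2 and
Corollary 4.6]{Ro}. One involves $\Sint(v,1)$ \cite[Proposition 5.2 and
Corollary 5.3]{Ro}, and recovers a result of Vandervelde \cite{Va}. Four
involve $\T(v,1/v)$ \cite[Theorem 7.3]{Ro}, and extend a result of
Lal\'in \cite{La1}. We will prove all of these, for the same ranges of
the parameters, and we will deduce Eq.~\eqref{condon}.

The original argument has two long parts. The first computes five
Mahler measures in two variables. It uses the Cassaigne--Maillot formula
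\cite{Ma}, and a table of integrals of Jacobian elliptic functions in
which one entry relies on computer algebra. We replace this by applying
Jensen's formula to $1+y+w(1-y)z$ in each of its two variables. The
second part evaluates $\TS(v,1)$ by way of a binomial identity, a
hypergeometric evaluation and a double polylogarithm. We replace this by
integrating by parts against $\log(v/2)$, which vanishes at Condon's
point $v=2$.

Eq.~\eqref{condon} can also be reached by Lal\'in's regulator method
\cite{La2,La3}. Lal\'in and Nair \cite{LN} point out that both that
route and Condon's are considerably complicated by trilogarithms at
arguments involving the golden ratio. Here that step consists of two
linear equations for one real integral.

Several ideas are borrowed. Averaging a two-variable measure over a
parameter is the method of \cite{La1} and \cite{Ro}, and the value of
$\m(1+y+w(1-y)z)$ is in \cite{La1}. The substitution $v=2r/(1-r^2)$ and
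the plan of first computing a derivative in $v$ are in \cite{Ro}, where
the plan is credited to Batir \cite{Ba}. The Fourier series
\eqref{fourier} appears in \cite{Ro} for another purpose. Finally,
Eq.~\eqref{landen} and its use at the golden ratio are a version of
Landen's classical argument for the trilogarithm \cite[Chapter 6]{Le}.
We prove what we need from each of these sources.

\section{Preliminaries: Three tools, and the Mahler measures in two
variables}

We write $\av{f}$ for the mean of $f(\theta)$ over $[0,2\pi]$, and we put
\[
A(w)=\int_0^w\frac{\tan^{-1}(u)}{u}\dd u,\qquad
\Li_k(x)=\sum_{n=1}^\infty\frac{x^n}{n^k},\qquad
\chi_k(x)=\frac{\Li_k(x)-\Li_k(-x)}2 .
\]
The first tool is Jensen's formula,
\begin{equation}\label{jensen}
\m(\alpha+\beta y)=\log\max(|\alpha|,|\beta|).
\end{equation}
The second is that $\m(P)$ does not change when $P$ is multiplied by a
monomial, when a variable is rotated, or when we make a monomial
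substitution with nonzero determinant, such as $(y,z)\to(yz,y/z)$. The
third is an interchange of integrations. If $f,g\ge0$ and $I$ is an
interval, then
\begin{equation}\label{swap}
\int_I\int_0^{g(\theta)}f(u)\frac{\dd u}{u}\dd\theta
=\int_0^\infty f(u)\,
\operatorname{length}\{\theta\in I:g(\theta)>u\}\,\frac{\dd u}{u}.
\end{equation}
When $f$ is the indicator function of $(1,\infty)$, the inner integral
on the left is $\log^+g(\theta)=\log\max(1,g(\theta))$.

For real $w$, consider the following Laurent polynomials in $y$ and $z$:
\begin{align*}
P_0&=1+y+w(1-y)z,\\
P_1&=1+w^2+(y+w)^2z,\\
P_2&=(1+w^2)(1+y)+w(1-y)(z+z^{-1}),\\
P_3&=y-y^{-1}+w(z+z^{-1}),\\
P_4&=\bigl(4(1+y)^2-(z+z^{-1})^2\bigr)(1+w^2)^2
      +(z-z^{-1})^2(1+y)^2(1-w^2)^2.
\end{align*}

\begin{theorem}\label{two}
For every real $w$,
\begin{align*}
\m(P_0)=\m(P_3)&=\tfrac2\pi A(|w|),&
\m(P_1)&=\tfrac2\pi A(|w|)+\tfrac12\log(1+w^2),\\
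\m(P_2)&=\tfrac4\pi A(|w|),&
\m(P_4)&=\tfrac4\pi A(|w|)+2\log(1+|w|)+\log2 .
\end{align*}
\end{theorem}

\begin{proof}
After changing the sign of $y$ or $z$, we may assume $w\ge0$. Let
$p=1+w^2$ and $q=2w$, so that $|1\pm we^{i\theta}|^2=p\pm q\cos\theta$.

Apply Jensen's formula to $P_0$ in the variable $z$. Since $\m(1+y)=0$,
Eq.~\eqref{swap} gives
\[
\m(P_0)=\frac2\pi\int_0^{\pi/2}\log^+(w\tan\theta)\dd\theta
=\frac2\pi\int_1^\infty\tan^{-1}\Bigl(\frac wu\Bigr)\frac{\dd u}u
=\frac2\pi A(w).
\]
Now write $P_0=(1+wz)+(1-wz)y$ and apply Jensen's formula in $y$ instead.
Comparing the two answers, we find that
\begin{equation}\label{key}
\av{\log(p+q|\cos\theta|)}=\frac4\pi A(w).
\end{equation}
Each of the remaining measures reduces to this mean.

For $P_1$, Jensen's formula in $z$ gives
\[
\m(P_1)=\av{\log\max(p,\,p+q\cos\theta)}
=\tfrac12\log p+\tfrac12\av{\log(p+q|\cos\theta|)}.
\]
If $z=e^{i\theta}$, then $P_2=(p+q\cos\theta)+(p-q\cos\theta)y$, so
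$\m(P_2)$ is the mean in Eq.~\eqref{key}. In the variables $Y=yz$ and
$Z=y/z$ we have $yP_3=(wY-1)+(Y+w)Z$, so $\m(P_3)$ is half of that mean.

For $P_4$, let $z=e^{i\theta}$, $C=p|\cos\theta|$ and
$R=(p^2\cos^2\theta+q^2\sin^2\theta)^{1/2}$, so that $0\le C\le R$. Since
$(1-w^2)^2=p^2-q^2$,
\[
P_4=4\bigl(R^2(1+y)^2-C^2\bigr)=4(R-C+Ry)(R+C+Ry).
\]
Hence $\m(P_4)=\log2+\av{\log 2R}+\av{\log(R+C)}$. To find these two
means, take $\alpha,\beta=(s\mp t)/2$ and $y=e^{2i\phi}$ in
Eq.~\eqref{jensen}. For $s,t\ge0$, not both zero, the result is
\begin{equation}\label{ellipse}
\frac1{2\pi}\int_0^{2\pi}\log\sqrt{s^2\cos^2\phi+t^2\sin^2\phi}\dd\phi
=\log\frac{s+t}2 .
\end{equation}
This gives $\av{\log2R}=\log(p+q)=2\log(1+w)$. Next, average the
logarithm of each side of
\[
R^2\cos^2\phi+C^2\sin^2\phi=p^2\cos^2\theta+(q\cos\phi)^2\sin^2\theta
\]
over both angles, using Eq.~\eqref{ellipse} in $\phi$ on the left and in
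$\theta$ on the right. The logarithm is bounded above, so the order of
integration does not matter. We conclude that $\av{\log(R+C)}$ is again
the mean in Eq.~\eqref{key}.
\end{proof}

\section{The five Mahler measures associated with $\TS(v,1)$}

Define
\begin{equation}\label{Hdef}
H(v)=\frac\pi2A(v)-\TS(v,1)
=\int_0^1\frac{\tan^{-1}(vx)\cos^{-1}(x)}{x}\dd x .
\end{equation}
The set of $\theta\in[0,\pi/2]$ with $\sin\theta>x$ has length
$\cos^{-1}(x)$. So for $v\ge0$, Eq.~\eqref{swap} shows that
\begin{equation}\label{Hmean}
H(v)=\int_0^{\pi/2}A(v\sin\theta)\dd\theta .
\end{equation}

\begin{theorem}[Rogers]\label{five}
Let $v\ge0$, and abbreviate $W=\frac v2(x+x^{-1})$. Then
\begin{gather}
\m\Bigl(1+x+\frac v2(1-x)(y+z)\Bigr)=\frac4{\pi^2}H(v),\label{ts1}\\
\m\Bigl(x+\frac{v^2}4(1+x)^2+\Bigl(y+\frac v2(1+x)\Bigr)^2z\Bigr)
=\frac4{\pi^2}H(v)+\frac12\m\Bigl(x+\frac{v^2}4(1+x)^2\Bigr),\label{ts2}\\
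\m\bigl((1+y)(1+W^2)+W(1-y)(z+z^{-1})\bigr)=\frac8{\pi^2}H(v),\label{ts3}\\
\m\bigl(z-z^{-1}+W(y+y^{-1})\bigr)=\frac4{\pi^2}H(v),\label{ts4}\\
\begin{aligned}
&\m\Bigl(\bigl(4(1+y)^2-(z+z^{-1})^2\bigr)(1+W^2)^2
   +(z-z^{-1})^2(1+y)^2(1-W^2)^2\Bigr)\\
&\qquad=\frac8{\pi^2}H(v)
   +\frac4\pi\int_0^{\pi/2}\log(1+v\sin\theta)\dd\theta+\log2 .
\end{aligned}\label{ts5}
\end{gather}
\end{theorem}

\begin{proof}
If $x=e^{i\theta}$, then $W=v\cos\theta$ is real, and
$\av{A(|W|)}=\frac2\pi H(v)$ by Eq.~\eqref{Hmean}. Set $w=W$ in
Theorem~\ref{two} and average over $x$. The polynomials $P_2$, $P_3$ and
$P_4$ give Eqs.~\eqref{ts3}, \eqref{ts4} and \eqref{ts5}.

The substitution $(x,y,z)\to(y,zx,z/x)$ turns the polynomial in
Eq.~\eqref{ts1} into $P_0$. The substitution $(x,y)\to(x^2,xy)$ turns
the two polynomials in Eq.~\eqref{ts2} into $x^2P_1$ and $x^2(1+W^2)$.
\end{proof}

\section{An evaluation of $\TS(v,1)$ using integration by parts}

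In place of the trilogarithm we will work with a form of Kummer's
function,
\begin{equation}\label{kummer}
\Lambda(x)=\int_0^x\frac{\log^2t}{1-t}\dd t
=2\Li_3(x)-2\log(x)\Li_2(x)-\log^2(x)\log(1-x),
\end{equation}
where $0<x<1$. It tends to $0$ as $x\to0$ and to $2\zeta(3)$ as $x\to1$.
For $v>0$ let $r=v/(1+\sqrt{1+v^2})$, so that $0<r<1$ and
$v=2r/(1-r^2)$. Put
\[
a=\log r,\qquad b=\log(1-r),\qquad c=\log(1+r).
\]
From $\mathrm d\Lambda(x)=-\log^2(x)\dd\log(1-x)$ we read off
\begin{equation}\label{table}
\begin{gathered}
\mathrm d\Lambda(r)=-a^2\dd b,\qquad
\mathrm d\Lambda(1-r)=-b^2\dd a,\qquad
\mathrm d\Lambda(r^2)=-4a^2(\mathrm db+\mathrm dc),\\
\mathrm d\Lambda\Bigl(\frac r{1+r}\Bigr)=(a-c)^2\dd c,\qquad
\mathrm d\Lambda\Bigl(\frac1{1+r}\Bigr)=c^2(\mathrm dc-\mathrm da).
\end{gathered}
\end{equation}

\begin{theorem}\label{closed}
If $v>0$, then
\begin{equation}\label{Hclosed}
\begin{split}
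H(v)-2\chi_2(r)\log\frac v2
={}&\frac18\Lambda(r^2)+\Lambda(1-r)+\Lambda\Bigl(\frac r{1+r}\Bigr)-2\zeta(3)\\
&+ac^2-\frac13c^3+\frac12a^2(b-c).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
We have the uniformly convergent expansion
\begin{equation}\label{fourier}
\tan^{-1}(v\sin\theta)=\arg\frac{1+re^{i\theta}}{1-re^{i\theta}}
=2\sum_{n\ge1,\ n\text{ odd}}\frac{r^n}{n}\sin n\theta .
\end{equation}
Integrating over $[0,\pi/2]$ and using Eq.~\eqref{Hmean}, we obtain
$vH'(v)=2\chi_2(r)$. Since $\log(v/2)=a-b-c$ and
$\mathrm d\bigl(2\chi_2(r)\bigr)=(c-b)\dd a$, the left side of
Eq.~\eqref{Hclosed} has differential
\[
-(a-b-c)(c-b)\dd a=\bigl(c^2-b^2+a(b-c)\bigr)\dd a .
\]
By Eq.~\eqref{table}, the two lines on the right side have differentials
\begin{align*}
-b^2\dd a&-\tfrac12a^2\dd b+\bigl(\tfrac12a^2-2ac+c^2\bigr)\dd c,\\
\bigl(c^2+a(b-c)\bigr)\dd a&+\tfrac12a^2\dd b
   -\bigl(\tfrac12a^2-2ac+c^2\bigr)\dd c,
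\end{align*}
and these add up to the same form. Both sides of Eq.~\eqref{Hclosed}
tend to $0$ with $r$, because $b$, $c$ and $\chi_2(r)$ are $O(r)$.
\end{proof}

\begin{corollary}[Condon]
We have $H(2)=\frac75\zeta(3)$, and so Eq.~\eqref{condon} holds.
\end{corollary}

\begin{proof}
For $0<r<1$,
\begin{equation}\label{landen}
\frac14\Lambda(r^2)+\Lambda\Bigl(\frac r{1+r}\Bigr)
+\Lambda\Bigl(\frac1{1+r}\Bigr)-\Lambda(r)+ac^2-\frac23c^3=2\zeta(3).
\end{equation}
Indeed, by Eq.~\eqref{table} the four $\Lambda$ terms have total
differential $-c^2\dd a+(2c^2-2ac)\dd c$. The left side is therefore
constant, and we may let $r\to0$.

When $v=2$ we have $r^2=1-r=\frac r{1+r}$ and $r=\frac1{1+r}$, so $b=2a$
and $c=-a$. In terms of $\mu=\Lambda(r^2)+\frac43a^3$,
Eqs.~\eqref{Hclosed} and \eqref{landen} become
\[
H(2)=\frac{17}8\mu-2\zeta(3),\qquad \frac54\mu=2\zeta(3).
\]
Thus $H(2)=\frac75\zeta(3)$, and Eq.~\eqref{ts1} gives
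Eq.~\eqref{condon}.
\end{proof}

Eqs.~\eqref{kummer} and \eqref{Hclosed} already express $\TS(v,1)$ in
polylogarithms. The next corollary puts the answer into the exact form
found by Rogers, and extends it to complex $v$.

\begin{corollary}[Rogers]\label{rogersform}
Let $v\notin(-i\infty,-i]\cup[i,i\infty)$ and $r=v/(1+\sqrt{1+v^2})$. Then
\begin{equation}\label{TSclosed}
\begin{split}
\TS(v,1)={}&\frac\pi2A(v)-\frac14\Li_3(r^2)-2\Li_3(1-r)
-2\Li_3\Bigl(\frac r{1+r}\Bigr)+2\zeta(3)\\
&+\frac12\log\Bigl(\frac{1+r}{1-r}\Bigr)\Li_2(r^2)+\frac{\pi^2}3\log(1-r)\\
&+\frac13\log^3(1+r)-\log(r)\log^2(1-r).
\end{split}
\end{equation}
All branches are principal. For real $v\le0$ the right side means its
limit from either the upper or the lower half-plane.
\end{corollary}

\begin{proof}
Suppose first that $v>0$, and let $L_\pm=\Li_2(\pm r)$. We use three
classical identities, each of which is checked by differentiating and
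letting $r\to0$:
\[
\Li_2(r^2)=2L_++2L_-,\quad
\Li_2(1-r)=\frac{\pi^2}6-ab-L_+,\quad
\Li_2\Bigl(\frac r{1+r}\Bigr)=-L_--\frac{c^2}2 .
\]
With these, Eq.~\eqref{kummer} gives
\begin{align*}
\tfrac18\Lambda(r^2)&=\tfrac14\Li_3(r^2)-a(L_++L_-)-\tfrac12a^2(b+c),\\
\Lambda(1-r)&=2\Li_3(1-r)+2bL_++ab^2-\tfrac{\pi^2}3b,\\
\Lambda\bigl(\tfrac r{1+r}\bigr)
  &=2\Li_3\bigl(\tfrac r{1+r}\bigr)+2(a-c)L_-+ac(a-c).
\end{align*}
Substitute into Eq.~\eqref{Hclosed}, where
$2\chi_2(r)\log(v/2)=(L_+-L_-)(a-b-c)$. In the resulting formula for
$H(v)$, the dilogarithms add up to
$(b-c)(L_++L_-)=\frac12(b-c)\Li_2(r^2)$, and the logarithms add up to
$ab^2-\frac13c^3-\frac{\pi^2}3b$. This is Eq.~\eqref{TSclosed}.

The map $r\mapsto2r/(1-r^2)$ takes the unit disk conformally onto the
stated domain of $v$. On that domain $\TS(v,1)$ and
$A(v)=\int_0^1\tan^{-1}(vx)\dd x/x$ are analytic. The other terms of
Eq.~\eqref{TSclosed} are analytic in the disk cut along $(-1,0]$. So the
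identity extends to the cut disk by analytic continuation, and to the
cut by continuity.
\end{proof}

Termwise integration in Eq.~\eqref{Hmean}, with Wallis' formula
\begin{equation}\label{wallis}
\int_0^{\pi/2}\sin^{2n+1}\theta\dd\theta=\frac{4^n}{(2n+1)\binom{2n}n},
\end{equation}
shows that
$2H(v)=\sum_{n\ge0}(-1)^n(2v)^{2n+1}/\bigl((2n+1)^3\binom{2n}n\bigr)$ for
$|v|<1$. This is the series called $h_3(v)$ in \cite{Ro}, so the two
corollaries also prove \cite[Theorem 4.5]{Ro}.

\section{The Mahler measure associated with $\Sint(v,1)$, and its closed
form}

Let $B(t)=\int_0^t\sin^{-1}(u)\dd u/u$ for $0\le t\le1$.

\begin{theorem}[Rogers, Vandervelde]
If $v\in[0,1]$ and $w\in(0,1]$, then
\begin{gather}
\Sint(v,w)=\sin^{-1}(w)B(v)-\frac\pi2\int_0^{\sin^{-1}(w)}
\m\Bigl(\frac{2v}w\sin\theta+y+z\Bigr)\dd\theta,\label{s1}\\
\m\bigl(v(1+x)+y+z\bigr)=\frac2\pi B(v)-\frac4{\pi^2}\Sint(v,1)
=\frac4{\pi^2}\chi_3(v).\label{s2}
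\end{gather}
\end{theorem}

\begin{proof}
Let $0\le t\le1$. We have $\m(2t+y+z)=\m(2t+(1-y)z)$ and $\m(1-y)=0$. So
Jensen's formula in $z$ and Eq.~\eqref{swap} give
\[
\frac\pi2\m(2t+y+z)=\int_0^{\pi/2}\log^+\frac t{\sin\theta}\dd\theta
=\int_1^\infty\sin^{-1}\Bigl(\frac tu\Bigr)\frac{\dd u}u=B(t).
\]
Eq.~\eqref{s1} follows from a second use of Eq.~\eqref{swap}:
\[
\int_0^{\sin^{-1}(w)}B\Bigl(\frac vw\sin\theta\Bigr)\dd\theta
=\int_0^1\sin^{-1}(vx)\bigl(\sin^{-1}(w)-\sin^{-1}(wx)\bigr)\frac{\dd x}x .
\]
For fixed $x=-e^{2i\theta}$, rotating $y$ and $z$ replaces $v(1+x)$ by
its modulus $2v|\sin\theta|$. The measure in Eq.~\eqref{s2} is therefore
$\frac4{\pi^2}\int_0^{\pi/2}B(v\sin\theta)\dd\theta$. The case $w=1$ of
the last display gives the first equality. For the second, integrate the
positive series
$B(t)=\sum_{n\ge0}\binom{2n}n4^{-n}t^{2n+1}/(2n+1)^2$ termwise with
Eq.~\eqref{wallis}.
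\end{proof}

\section{The four Mahler measures associated with $\T(v,1/v)$, and their
closed form}

For $\lambda>0$ let $K(\lambda)=\int_0^{\pi/2}A(\lambda\tan\theta)\dd\theta$.
Apply Eq.~\eqref{swap} with $u=vx$, and then use the symmetry $x\to1/x$.
For $v>0$ this gives
\begin{equation}\label{KT}
\begin{split}
K(v^2)&=\int_0^\infty\tan^{-1}(vx)\tan^{-1}\Bigl(\frac vx\Bigr)\frac{\dd x}x\\
&=2\int_0^1\tan^{-1}(vx)\Bigl(\frac\pi2-\tan^{-1}\frac xv\Bigr)\frac{\dd x}x
=\pi A(v)-2\T\Bigl(v,\frac1v\Bigr).
\end{split}
\end{equation}

\begin{theorem}[Rogers]
Let $v>0$, and abbreviate $X=v^2\frac{1-x}{1+x}$. With $K(v^2)$ as in
Eq.~\eqref{KT},
\begin{gather}
\m\bigl(1-X^2+(y+X)^2z\bigr)=\frac4{\pi^2}K(v^2)+\frac12\m(1-X^2),\\
\m\Bigl(1-X^2+X\,\frac{1-y}{1+y}\,(z-z^{-1})\Bigr)=\frac8{\pi^2}K(v^2),\\
\m\bigl(y-y^{-1}+X(z-z^{-1})\bigr)=\frac4{\pi^2}K(v^2),\\
\begin{aligned}
&\m\Bigl(\bigl(4(1+y)^2-(z+z^{-1})^2\bigr)(1-X^2)^2
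   +(z-z^{-1})^2(1+y)^2(1+X^2)^2\Bigr)\\
&\qquad=\frac8{\pi^2}K(v^2)
   +\frac4\pi\int_0^{\pi/2}\log(1+v^2\tan\theta)\dd\theta+\log2 .
\end{aligned}
\end{gather}
\end{theorem}

\begin{proof}
If $x=e^{-2i\theta}$, then $X=iw$ with $w=v^2\tan\theta$, and
$\av{A(|w|)}=\frac2\pi K(v^2)$. The rotation $(y,z)\to(iy,-z)$ turns the
first expression into $P_1$. The rotation $z\to-iz$ turns the second and
third into $P_2/(1+y)$ and $P_3$. The fourth is $P_4$. Now average
Theorem~\ref{two} over $x$.
\end{proof}

Because $\T(v,1/v)$ is unchanged by $v\to1/v$, it suffices to evaluate
it for $v\le1$. The formula below is due to Lal\'in \cite{La1}, whose
proof rests on the same rational integral as ours.

\begin{proposition}
If $0<\lambda\le1$, then
$K(\lambda)=2\chi_3(\lambda)-\chi_2(\lambda)\log\lambda$. Equivalently,
for $0<v\le1$,
\begin{equation}
\T\Bigl(v,\frac1v\Bigr)=\frac\pi2A(v)-\chi_3(v^2)+\chi_2(v^2)\log v .
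\end{equation}
\end{proposition}

\begin{proof}
Let $D=\lambda\,\mathrm d/\mathrm d\lambda$. Applying $D$ or $D^2$ to
$A(\lambda\tan\theta)$ produces a bounded function, so we may
differentiate under the integral sign. For $0<\lambda<1$,
\[
D^2K=\int_0^\infty\frac{\lambda t\dd t}{(1+\lambda^2t^2)(1+t^2)}
=-\frac{\lambda\log\lambda}{1-\lambda^2}
=D^2\bigl(2\chi_3(\lambda)-\chi_2(\lambda)\log\lambda\bigr).
\]
Both functions, and their images under $D$, tend to $0$ with $\lambda$.
Hence the two functions are equal. The case $\lambda=1$ follows by
continuity.
\end{proof}

\section{Conclusion}

Nine of the ten formulas are averages of Theorem~\ref{two}, which comes
from computing one Mahler measure in two ways. The tenth is obtained in
the same manner from $2t+y+z$. Condon's value arises because at $v=2$ the
factor $\log(v/2)$ vanishes and the three arguments of $\Lambda$ in
Eq.~\eqref{Hclosed} coincide. Rogers' paper also contains closed forms
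for the three integrals with two independent parameters, and $q$-series
for the dilogarithm. The ten Mahler measure formulas do not need those
results, and we have not treated them.

\end{document}
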